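\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\title{A short proof of the local characterization of $B_2$ regular crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZERO}{\boldsymbol{0}}
\newcommand{\ONE}{\overset{1}{\to}}
\newcommand{\TWO}{\overset{2}{\to}}

\begin{document}

\begin{abstract}
Tsuchioka showed that four local axioms, added to those of Stembridge, characterize the highest weight crystals of doubly laced type.
We give a short proof. Two linear forms project a $B_2$ crystal to the plane, where all four axioms can be read off from three pairs of lattice paths,
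and uniqueness follows from a single induction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Highest weight crystals}
Throughout, $A=(a_{ij})_{i,j\in I}$ is a symmetrizable generalized Cartan matrix (GCM) on a finite set $I$,
with simple coroots $h_i$ and set of dominant integral weights $P^+$.
Kashiwara \cite{Kas1} attached a crystal $B(\lambda)$ to the irreducible $U_q(A)$-module of highest weight $\lambda\in P^+$,
and a crystal $B(\infty)$ to $U_q^-(A)$.
We view both as $I$-colored directed graphs whose $i$-arrows record the $i$-th lowering operator.

Write $A|_{i,j}$ for the $2\times2$ submatrix of $A$ indexed by the ordered pair $(i,j)$.
We call $A$ \emph{doubly laced} if for all $i\ne j$ this submatrix is $A_1\oplus A_1$, $A_2$,
$B_2=\left(\begin{smallmatrix}2&-2\\-1&2\end{smallmatrix}\right)$ or ${}^tB_2$.

\subsection{Crystal graphs}
Call an $I$-colored directed graph $X$ \emph{good} if, for each $i$, its $i$-arrows form vertex-disjoint finite directed paths.
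We let $f_ix$ and $e_ix$ be the successor and the predecessor of $x$ along an $i$-arrow, or $\ZERO$ if there is none.
The numbers $\varphi_i(x)$ and $\varepsilon_i(x)$ count how often $f_i$ and $e_i$ can be applied to $x$ without giving $\ZERO$.
A \emph{word} is a possibly empty product of the $f_i$.

\begin{Def}
A vertex $x_0$ is a \emph{maximum element} if no arrow enters it and every vertex equals $Wx_0$ for some word $W$.
It is then the only vertex that no arrow enters.
\end{Def}

\begin{Def}
For $i\ne j$, put
\[
\Delta_{ij}(x)=\varepsilon_j(e_ix)-\varepsilon_j(x)\quad(e_ix\ne\ZERO),\qquad
\Delta'_{ij}(x)=\varphi_j(f_ix)-\varphi_j(x)\quad(f_ix\ne\ZERO).
\]
When $(i,j)$ is understood, we write $\Delta=(\Delta_{ij},\Delta_{ji})$ and $\Delta'=(\Delta'_{ij},\Delta'_{ji})$.
\end{Def}

In \cite{Tsu} these two numbers are denoted by $\Delta^e_\varepsilon(i,j,x)$ and $\Delta^f_\varphi(i,j,x)$.
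In the axioms below, an equation includes the statement that its terms are defined and different from $\ZERO$.

\subsection{Stembridge crystals}
A graph $X$ is \emph{$A$-regular} if the following hold for all $x\in X$ and all ordered pairs $i\ne j$.
\begin{enumerate}
\item[(S1)] $X$ is good.
\item[(S2)] $f_ix\ne\ZERO\Rightarrow\Delta'_{ij}(x)+\Delta_{ij}(f_ix)=-a_{ji}$.
\item[(S3)] $f_ix\ne\ZERO\Rightarrow\Delta'_{ij}(x)\ge0,\ \Delta_{ij}(f_ix)\ge0$.
\item[(S4)] $e_jx\ne\ZERO,\ \Delta_{ij}(x)=0\Rightarrow\exists z=e_ie_jx=e_je_ix,\ \Delta'_{ji}(z)=0$;\\
$\Delta(x)=(1,1)\Rightarrow\exists z=e_ie_j^2e_ix=e_je_i^2e_jx,\ \Delta'(z)=(1,1)$.
\item[(S5)] $f_jx\ne\ZERO,\ \Delta'_{ij}(x)=0\Rightarrow\exists z=f_if_jx=f_jf_ix,\ \Delta_{ji}(z)=0$;\\
$\Delta'(x)=(1,1)\Rightarrow\exists z=f_if_j^2f_ix=f_jf_i^2f_jx,\ \Delta(z)=(1,1)$.
\end{enumerate}

\begin{Thm}[{\cite[Proposition 2.4]{Ste}}]\label{ste}
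For every symmetrizable $A$ and $\lambda\in P^+$, the graph $B(\lambda)$ is $A$-regular.
Its highest weight vertex $b_\lambda$ is a maximum element, and $\varphi_i(b_\lambda)=\langle h_i,\lambda\rangle$.
\end{Thm}

Stembridge also proved the converse for simply-laced $A$. We will not use it.

\subsection{The main result}
We call an $A$-regular graph $X$ \emph{admissible} if it satisfies the following axioms of Tsuchioka for all $x\in X$ and all $(i,j)$ with $A|_{i,j}=B_2$.
\begin{enumerate}
\item[(S6)] If $\Delta(x)=(1,2)$, then $y=e_i^2e_jx$ and $y'=e_i^2e_j^2e_ix$ are not $\ZERO$, the pair
$\Delta''=(\Delta'_{ij}(y),\Delta'_{ij}(y'))$ is not $(1,0)$, and
\begin{enumerate}
\item[(P$_1^-$)] $\Delta''=(1,1)\Rightarrow f_jy'=e_iy,\ \Delta'_{ji}(y')=1$;
\item[(Q$_1^-$)] $\Delta''=(0,1)\Rightarrow\exists z=e_je_i^3e_j^2e_ix=e_ie_j^2e_i^3e_jx,\ \Delta'(z)=(1,2)$;
\item[(R$^-$)] $\Delta''=(0,0)\Rightarrow f_jy'=e_iy,\ \Delta'_{ji}(y')=2,\ \Delta'_{ji}(f_i^2y')=0$.
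\end{enumerate}
\item[(S7)] If $\Delta'(x)=(1,2)$, then $y=f_i^2f_jx$ and $y'=f_i^2f_j^2f_ix$ are not $\ZERO$, and\\
$(\Delta_{ij}(y),\Delta_{ij}(y'))=(0,1)\Rightarrow f_if_j^2f_i^3f_jx=f_jf_i^3f_j^2f_ix$.
\item[(S8)] $\Delta'(x)=(1,1),\ \varphi_i(x)\ge2\Rightarrow f_if_j^2f_i^2x=f_jf_i^3f_jx$.
\item[(S9)] $\Delta'(x)=(0,2),\ \Delta'_{ji}(f_i^2x)=0\Rightarrow f_if_j^2f_i^2x=f_jf_i^3f_jx$.
\end{enumerate}
In (S6), the condition $e_iy\ne\ZERO$ is automatic, since $\varepsilon_i(e_jx)=\varepsilon_i(x)+2\ge3$.

\begin{Thm}[Tsuchioka \cite{Tsu}]\label{main}
Let $A$ be a doubly laced symmetrizable GCM and let $\lambda\in P^+$.
\begin{enumerate}
\item The graph $B(\lambda)$ is admissible.
\item Let $X$ be an admissible graph with a maximum element $x_0$ such that $\varphi_i(x_0)=\langle h_i,\lambda\rangle$ for all $i$.
Then there is exactly one isomorphism of $I$-colored directed graphs $X\to B(\lambda)$.
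\end{enumerate}
\end{Thm}

Part (2) is \cite[Theorem 1.10]{Tsu}, and part (1) is the content of \cite[\S2]{Tsu}. We prove (1) in \S\ref{exist} and (2) in \S\ref{unique}.
Besides Theorem \ref{ste}, we quote three standard facts, stated as (F1)--(F3) in \S\ref{exist}.
Each of them holds for every symmetrizable GCM, and we quote nothing specific to $B_2$.

\subsection{Comparison with previous studies}

\subsubsection{Comparison with \cite{Tsu}}
The original proof of (1) carries two Lusztig parameterizations at once, linked by a piecewise-linear transition map.
It derives seven auxiliary statements about this map, solves the hypotheses of the axioms in three separate case analyses,
and uses the Lusztig involution to exchange $e_i$ and $f_i$.
We replace these steps by the four-line rule \eqref{rule} and the six paths of \S\ref{polygons}.
Read backwards, the paths give (S6). Read forwards, they give (S7)--(S9).

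For (2) we keep the strategy of \cite[Proposition 1.4]{Ste} and \cite[Proposition 3.3]{Tsu}, which is to climb by one axiom and descend by another.
In particular, the pairing of axioms in Lemma \ref{local} is theirs.
Tsuchioka first proves by a confluence argument that $X$ has a weight function, and then builds a bijection level by level.
We avoid both steps by working with a relation between the two graphs, a bisimulation in the language of automata theory.

\subsubsection{Comparison with \cite{Ster}}
The idea of following a point of the plane is due to Sternberg.
To prove the relations of degrees $5$ and $7$ conjectured in \cite{Ste}, he tracks two differences of letter counts in a symplectic tableau.
Up to a sign, his raising operators move this pair exactly as in the last column of \eqref{rule}; see \cite[Sublemmas 1--4]{Ster}.
His theorem lists the relations, but not the conditions on $\Delta$ and $\Delta'$ that select them.
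We obtain the moves from the Kashiwara embedding, without tableaux, and show that the point determines $\Delta$ and $\Delta'$ (Lemma \ref{delta}).

\subsubsection{Comparison with \cite{DKK1,DKK2}}
Danilov, Karzanov and Koshevoy characterize $B_2$ crystals by other systems of axioms, which we do not use.
Lemma \ref{model} is close in spirit to their description of $B(\lambda)$ as an interval in a graph with infinite strings \cite[\S4]{DKK1}.

\section{Proof of Theorem \ref{main}: $B(\lambda)$ is admissible}\label{exist}

\subsection{A reduction to rank two}
The first fact is the following; see \cite[\S4]{Kas3}.
\begin{enumerate}
\item[(F1)] If only the arrows of two colors $i\ne j$ are kept, $B(\lambda)$ becomes a disjoint union of highest weight crystals for $A|_{i,j}$.
\end{enumerate}
By (F1) and Theorem \ref{ste}, we need only check (S6)--(S9) for $A=B_2$ and $(i,j)=(1,2)$.
So in this section $a_{12}=-2$, $a_{21}=-1$ and $B=B(\lambda)$. The symbols $e_i,f_i,\varphi_i,\Delta,\Delta'$ always refer to $B$.

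\subsection{A realization over the plane}
The other two facts are \cite[Theorem 5]{Kas1} and the Kashiwara embedding \cite{Kas2}, in the form given in \cite[\S2.4, Theorem 2.5]{NZ}.
\begin{enumerate}
\item[(F2)] $B(\lambda)$ is an induced subgraph of $B(\infty)$, and every arrow of $B(\infty)$ that ends in $B(\lambda)$ also starts there.
In particular, $\varepsilon_i$ is the same in both graphs.
\item[(F3)] Let $i_1,i_2,\dots$ be a sequence with $i_k\ne i_{k+1}$ in which every color occurs infinitely often.
For a finitely supported integer sequence $x=(x_1,x_2,\dots)$, put $\sigma_k=x_k+\sum_{l>k}a_{i_ki_l}x_l$.
Let the $i$-arrow from $x$ add $1$ to $x_k$, where $k$ is the least index that maximizes $\sigma_k$ subject to $i_k=i$.
Then $B(\infty)$ is the graph of all sequences reachable from $0$, and $\varepsilon_i(x)=\max\{\sigma_k\mid i_k=i\}$.
\end{enumerate}

Take the colors $1,2,1,2,\dots$, and identify $\Z^4$ with the sequences that vanish after the fourth term.
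On $\Z^4$ we have $\sigma_3=x_3-2x_4$, $\sigma_4=x_4$, and $\sigma_k=0$ for $k>4$. Define the \emph{position} $(p,q)$ of $x\in\Z^4$ by
\[
p=\sigma_3-\sigma_1=2x_2-x_1-x_3,\qquad q=\sigma_2-\sigma_4=x_2-x_3+x_4 .
\]
We draw arrows on all of $\Z^4$, and on the plane $\Z^2$ of positions, by the rule
\begin{equation}\label{rule}
\begin{array}{c|c|c|l}
\text{color}&\text{condition}&\text{add $1$ to}&\text{new position}\\ \hline
1&p\le0&x_1&(p-1,\,q)\\
1&p>0&x_3&(p-1,\,q-1)\\
2&q\ge0&x_2&(p+2,\,q+1)\\
2&q<0&x_4&(p,\,q+1)
\end{array}
\end{equation}
The four lines map their domains bijectively onto the sets $p<0$, $p\ge0$, $q>0$ and $q\le0$.
So in either graph exactly one arrow of each color leaves, and exactly one enters, each vertex.

\begin{Lem}\label{model}
The crystal $B$ is an induced subgraph of $\Z^4$, and it contains every directed path of $\Z^4$ whose two ends lie in $B$. For $x\in B$,
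\[
\varepsilon_1(x)=x_3-2x_4+\max(0,-p),\qquad\varepsilon_2(x)=x_4+\max(0,q).
\]
\end{Lem}

\begin{proof}
No arrow of \eqref{rule} leaves the cone $x_1\ge0$, $2x_2\ge x_3\ge2x_4\ge0$ (cf.\ \cite[Theorem 4.1]{NZ}).
Indeed, $x_3$ grows only if $2x_2-x_3>x_1\ge0$, and $x_4$ grows only if $x_4+1\le x_3-x_2\le x_3/2$.
On this cone $\sigma_3,\sigma_4\ge0$, so the indices $k>4$ play no role in (F3), which reduces to \eqref{rule} and the displayed formulas.
Thus $B(\infty)$ is the part of $\Z^4$ reachable from $0$.
A directed path that starts in $B$ therefore stays in $B(\infty)$, and (F2) gives the rest.
\end{proof}

\subsection{Auxiliary formulas}

\begin{Lem}\label{delta}
Let $x\in B$ have position $(p,q)$. Whenever the left side is defined,
\begin{align*}
\Delta'_{12}(x)&=\begin{cases}0&p,q\ge1,\\1&\text{otherwise},\end{cases}&
\Delta'_{21}(x)&=\begin{cases}2&p\ge0,\ q\ge0,\\1&p=-1,\ q\ge0,\\0&\text{otherwise},\end{cases}\\
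\Delta_{12}(x)&=\begin{cases}1&p,q\ge0,\\0&\text{otherwise},\end{cases}&
\Delta_{21}(x)&=\begin{cases}0&p\ge2,\ q\ge1,\\1&p=1,\ q\ge1,\\2&\text{otherwise}.\end{cases}
\end{align*}
In particular, each of $\Delta(x)=(1,2)$ and $\Delta'(x)=(1,2)$ implies $\min(p,q)=0$.
\end{Lem}

\begin{proof}
By Lemma \ref{model}, a $1$-arrow from position $(p,q)$ lowers $\varepsilon_2$ by $1$ if $p,q\ge1$, and fixes it otherwise.
A $2$-arrow lowers $\varepsilon_1$ by $2$ if $q<0$, and by $\max(0,-p)-\max(0,-p-2)$ if $q\ge0$.
These drops give the first row by (S2). Written in terms of the new position, they give the second row.
\end{proof}

\subsection{Three polygons}\label{polygons}
For $n\ge0$, rule \eqref{rule} gives the following pairs of paths in $\Z^2$.
{\small
\begin{align*}
\text{(P)}\quad&(-1,n)\TWO(1,n+1)\ONE\underline{(0,n)}\ONE(-1,n)\ONE(-2,n)\TWO(0,n+1),\\
&\underline{(-1,n)}\ONE(-2,n)\ONE(-3,n)\TWO(-1,n+1)\TWO(1,n+2)\ONE(0,n+1);\\[5pt]
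\text{(Q)}\quad&(0,0)\ONE(-1,0)\TWO(1,1)\TWO(3,2)\ONE\underline{(2,1)}\ONE(1,0)\ONE(0,-1)\TWO(0,0),\\
&(0,0)\TWO(2,1)\ONE\underline{(1,0)}\ONE(0,-1)\ONE(-1,-1)\TWO(-1,0)\TWO(1,1)\ONE(0,0);\\[5pt]
\text{(R)}\quad&(n+2,1)\TWO(n+4,2)\ONE\underline{(n+3,1)}\ONE(n+2,0)\ONE(n+1,-1)\TWO(n+1,0),\\
&\underline{(n+2,1)}\ONE(n+1,0)\ONE(n,-1)\TWO(n,0)\TWO(n+2,1)\ONE(n+1,0).
\end{align*}}%
Choose a vertex of $\Z^4$ over the initial or the final point of a pair, and lift both paths from there.
The two lifts also meet at their other end.
Indeed, they use each color equally often, so they change $x_1+x_3$ and $x_2+x_4$ by the same amounts.
These two sums and the position determine a vertex, because $2x_2=p+(x_1+x_3)$ and $x_3=(x_2+x_4)-q$.
We call the lifted pair a \emph{polygon} of type P, Q or R. Its initial vertex is its \emph{top}, and its final vertex is its \emph{bottom}.

\begin{Lem}\label{inside}
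A polygon with top $z$ and bottom $x$ lies in $B$ if either
\begin{enumerate}
\item[(a)] $x\in B$ and $e_1^3e_2x\ne\ZERO$, or
\item[(b)] $z\in B$ and $f_1^3f_2z\ne\ZERO$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma \ref{model}, it suffices to reach the other end inside $B$ along one of the two paths. We use Lemma \ref{delta} at each step.

(a) The third $e_1$ is applied at the underlined point of the first path, where $\Delta_{12}=1$.
So $e_2e_1^3e_2x\ne\ZERO$, which settles types P and R.
In type Q the second $e_1$, applied at $(1,0)$, raises $\varepsilon_2$ as well, so $e_2^2e_1^3e_2x\ne\ZERO$.
The last $e_2$ is applied at $(1,1)$ and raises $\varepsilon_1$. Hence $e_1e_2^2e_1^3e_2x\ne\ZERO$.

(b) The third $f_1$ is applied at $(-1,n)$, $(0,-1)$ or $(n+2,0)$, where $\Delta'_{12}=1$.
So $f_2f_1^3f_2z\ne\ZERO$, which settles types P and R.
In type Q the second $f_1$, applied at $(1,0)$, raises $\varphi_2$ as well, so $f_2^2f_1^3f_2z\ne\ZERO$.
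The last $f_2$ is applied at $(-1,0)$ and raises $\varphi_1$. Hence $f_1f_2^2f_1^3f_2z\ne\ZERO$.
\end{proof}

\subsection{Proof of (S6)}
Let $\Delta(x)=(1,2)$. By Lemma \ref{delta}, the position of $x$ is $(0,n+1)$, $(0,0)$ or $(n+1,0)$ with $n\ge0$.
So $x$ is the bottom of a polygon of type P, Q or R, say with top $z$.
Since $\varepsilon_1(e_2x)\ge3$, the polygon lies in $B$ by Lemma \ref{inside}(a).
The vertices $y$ and $y'$ lie over the underlined points of the first and second path.
Thus $\Delta''$ equals $(1,1)$, $(0,1)$ and $(0,0)$ in types P, Q and R respectively.

In type Q, the polygon is the relation required by (Q$_1^-$), and $\Delta'(z)=(1,2)$ because $z$ is at $(0,0)$.
In types P and R we have $y'=z$, so the first path shows that $f_2y'=e_1y$.
The remaining claims of (P$_1^-$) and (R$^-$) say that $\Delta'_{21}$ equals $1$ at $(-1,n)$, equals $2$ at $(n+2,1)$, and equals $0$ at $(n,-1)$.
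These hold by Lemma \ref{delta}. \qed

\subsection{Proof of (S7), (S8) and (S9)}
Let $x$ have position $(p,q)$. The hypothesis of each axiom gives $\varphi_1(f_2x)=\varphi_1(x)+\Delta'_{21}(x)\ge3$.
By Lemma \ref{inside}(b), the required relation holds once $x$ is the top of a polygon, of type Q for (S7) and of type P or R for (S8) and (S9).

For (S8), the condition $\Delta'_{21}(x)=1$ means that $p=-1$ and $q\ge0$. So $x$ is a top of type P.

For (S9), the condition $\Delta'_{12}(x)=0$ means that $p,q\ge1$.
If $p=1$, then $f_1^2x$ is at $(-1,q-1)$, where $\Delta'_{21}=1$, contrary to the hypothesis.
So $p\ge2$ and $f_1^2x$ is at $(p-2,q-2)$. Now $\Delta'_{21}(f_1^2x)=0$ forces $q=1$, and $x$ is a top of type R.

For (S7), we have $\min(p,q)=0$, $y\ne\ZERO$ and $\varphi_2(f_1x)\ge2$.
The vertex $f_2f_1x$ is at $(1,q+1)$ if $p=0$, and at $(p-1,0)$ if $p>0$.
At both points $\Delta'_{21}=2$, so $y'=f_1^2f_2^2f_1x\ne\ZERO$.
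If $p=0<q$, then $y$ is at $(0,q-1)$ and $\Delta_{12}(y)=1$.
If $q=0<p$, then $y'$ is at $(p-1,-1)$ and $\Delta_{12}(y')=0$.
Hence $(\Delta_{12}(y),\Delta_{12}(y'))=(0,1)$ forces $p=q=0$, and $x$ is a top of type Q.

This proves Theorem \ref{main}(1). \qed

\begin{Rem}
The colors $1,2,1,2,1$ also lead from $(-1,n)$ to $(0,n+1)$, and both $1,2,1$ and $2,1,1,2$ are loops at $(0,0)$.
Lifting as above and using Lemma \ref{model}, we find that a polygon in $B$ with top $z$ and bottom $x$ satisfies
$x=f_1f_2f_1f_2f_1z$ in type P, and $x=(f_1f_2f_1)(f_2f_1^2f_2)z=(f_2f_1^2f_2)(f_1f_2f_1)z$ in type Q.
These are the extra equalities in the variant axioms (P$^-$) and (Q$^-$) of \cite{Tsu}.
\end{Rem}

\section{Proof of Theorem \ref{main}: Uniqueness}\label{unique}
Now let $A$ be any doubly laced GCM, and let $X$ and $\bar X$ be admissible graphs.
Call $z\in X$ and $\bar z\in\bar X$ \emph{$m$-similar} if every word of length at most $m$ either sends both to $\ZERO$,
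or sends them to two vertices with the same $\varepsilon_k$ and $\varphi_k$ for all $k\in I$.

\begin{Lem}\label{local}
Let $x\in X$ and $i\ne j$ satisfy $e_ix\ne\ZERO\ne e_jx$.
Then there are $z\in X$ and words $U,V$ of the same length $m$ such that $x=f_iUz=f_jVz$,
and such that $f_iU\bar z=f_jV\bar z\ne\ZERO$ for every $\bar z\in\bar X$ that is $m$-similar to $z$.
\end{Lem}

\begin{proof}
By (S2) and (S3), after exchanging $i$ and $j$ if necessary, either $\Delta_{ij}(x)=0$, or $\Delta(x)=(1,1)$, or $A|_{i,j}=B_2$ and $\Delta(x)=(1,2)$.
In the last case (S6) applies, and $\Delta''\in\{0,1\}^2\setminus\{(1,0)\}$.
So (S4) and (S6) give $x=f_iUz=f_jVz$ as in one of the following rows, where $z=y'$ in the third and fourth.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|c}
\text{case}&U&V&\text{axiom applicable at }z\\ \hline
\Delta_{ij}(x)=0&f_j&f_i&\text{(S5), first part, for }(j,i)\\
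\Delta(x)=(1,1)&f_j^2f_i&f_i^2f_j&\text{(S5), second part}\\
\Delta''=(1,1)&f_j^2f_i^2&f_i^3f_j&\text{(S8)}\\
\Delta''=(0,0)&f_j^2f_i^2&f_i^3f_j&\text{(S9)}\\
\Delta''=(0,1)&f_j^2f_i^3f_j&f_i^3f_j^2f_i&\text{(S7)}
\end{array}
\]
In each row, $z$ satisfies the hypotheses under which the last column yields $f_iUz=f_jVz$.
In the first four rows this is stated by (S4), (P$_1^-$) and (R$^-$).
In the fifth, (Q$_1^-$) gives $\Delta'(z)=(1,2)$, $f_i^2f_jz=f_iy'$ and $f_i^2f_j^2f_iz=f_iy$,
and (S2) turns $\Delta''=(0,1)$ into $(\Delta_{ij}(f_iy'),\Delta_{ij}(f_iy))=(0,1)$.

All these hypotheses concern only the values of $\varepsilon_k$ and $\varphi_k$ at vertices $Wz$ with $W$ of length at most $m$.
So they also hold at $\bar z$, and the same axiom in $\bar X$ gives the claim.
\end{proof}

\begin{Prop}\label{iso}
If $X$ and $\bar X$ have maximum elements $x_0$ and $\bar x_0$ with $\varphi_i(x_0)=\varphi_i(\bar x_0)$ for all $i$,
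then there is exactly one isomorphism $X\to\bar X$.
\end{Prop}

\begin{proof}
Let $Z_n$ be the set of pairs in $X\times\bar X$ of the form $(Wx_0,W\bar x_0)$ with $W$ a word of length $n$, and let $Z_{-1}=\emptyset$.
We prove by induction on $n$:
\begin{enumerate}
\item[($*_n$)] for $(x,\bar x)\in Z_n$ and $j\in I$, either $e_jx$ and $e_j\bar x$ are both $\ZERO$, or $(e_jx,e_j\bar x)\in Z_{n-1}$.
\end{enumerate}
The case $n=0$ is clear. Assume ($*_0$), \dots, ($*_n$), and consider a pair in $Z_k$ with $k\le n$.
Its two members have the same $\varepsilon_j$, by repeated use of these statements.
They also have the same $\varphi_j$, because $\varphi_j-\varepsilon_j$ agrees at $x_0$ and $\bar x_0$ and changes by $-a_{ji}$ along every $i$-arrow (by (S2) if $i\ne j$).
Hence $f_j$ either sends both members to $\ZERO$ or sends the pair into $Z_{k+1}$.
It follows that the members of a pair in $Z_{n-m}$ are $m$-similar.

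Now let $(x,\bar x)=(f_iu,f_i\bar u)\in Z_{n+1}$ with $(u,\bar u)\in Z_n$.
To prove ($*_{n+1}$) we may assume that $j\ne i$ and, by the symmetry between $X$ and $\bar X$, that $e_jx\ne\ZERO$.
Take $z,U,V,m$ from Lemma \ref{local}, so that $u=Uz$.
Undoing $U$ letter by letter with the induction hypothesis, we obtain $(z,\bar z)\in Z_{n-m}$ with $\bar u=U\bar z$.
Since $z$ and $\bar z$ are $m$-similar, $\bar x=f_iU\bar z=f_jV\bar z$.
Thus $(e_jx,e_j\bar x)=(Vz,V\bar z)\in Z_n$, which completes the induction.

Put $Z=\bigcup_nZ_n$. We have shown that each $e_j$ and each $f_j$ sends a pair in $Z$ either to $(\ZERO,\ZERO)$ or to a pair in $Z$.
So every $x=Wx_0\in X$ has the partner $W\bar x_0$.
If $\bar x$ is any partner of $x$, undoing $W$ gives a pair $(x_0,v)\in Z$ with $\bar x=Wv$.
No arrow enters $v$, so $v=\bar x_0$, and the partner is unique.
The same holds with $X$ and $\bar X$ exchanged. Hence $Z$ is the graph of a bijection that commutes with all $f_j$.
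Finally, any isomorphism sends $x_0$ to $\bar x_0$, and therefore $Wx_0$ to $W\bar x_0$.
\end{proof}

By Theorem \ref{ste} and Theorem \ref{main}(1), Proposition \ref{iso} applies with $\bar X=B(\lambda)$. This proves Theorem \ref{main}(2). \qed

\end{document}
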